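\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Jam}{{\mathcal J}}
\newcommand{\diver}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Volume-filling systems with incomplete interactions]{Existence analysis for volume-filling cross-diffusion systems with incomplete interactions and nonlinear reactions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Global weak solutions are constructed for cross-diffusion systems in which several species fill a bounded domain, react, and move by exchanging places. Only some pairs of species may exchange, so there are jammed states at which the entropy gives no gradient bound. Three classes are treated: vacancy-mediated motion with an arbitrary pattern of direct swaps, complete multipartite interaction graphs, and population models with nonlinear transition rates. A weighted Browder--Minty trick confines all oscillations of the approximate solutions to the jammed states. In the first class, a logarithmic estimate shows that jams dissolve instantly. In the other two, an entropy equality shows that no oscillations arise inside a jam. In each case, the volume fractions converge strongly, and the fluxes and nonlinear reaction terms are identified.
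\end{abstract}

\keywords{Cross diffusion, size exclusion, degenerate parabolic systems, existence of solutions, Browder--Minty trick, entropy equality.}

\subjclass[2020]{35K51, 35K57, 35K65, 35Q92.}

\maketitle


\section{Introduction}

Ions in narrow channels, cells in a tissue, and atoms in an alloy can move only by taking the place of a vacancy or of a neighbor. The mean-field description of such processes is a cross-diffusion system for the volume fractions. If every pair of species can exchange places, the entropy controls all gradients. In most applications, some exchanges are forbidden. Then there are jammed states, in which the composition may be arbitrarily rough. This leads to two questions. Do weak solutions exist for a general pattern of exchanges? Can the species react nonlinearly? We answer both for every pattern in which the vacancies exchange with all species, and for two further classes of models.

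\subsection{Model setting}

The vector $u=(u_0,\ldots,u_n)$ of volume fractions takes values in the simplex $\D=\{z\in[0,1]^{n+1}:\sum_{i=0}^nz_i=1\}$ and solves
\begin{align}
  & \pa_tu_i-\diver J_i=f_i(u),\quad J_i=\sum_{j=0}^nF_{ij}
  \quad\mbox{in }\Omega,\ t>0, \label{1.u} \\
  & F_{ij}=K_{ij}\big(a_j(u)\na a_i(u)-a_i(u)\na a_j(u)\big), \label{1.F} \\
  & u(0)=u^0\quad\mbox{in }\Omega,\qquad
  J_i\cdot\mathbf{n}=0\quad\mbox{on }\pa\Omega,\ t>0. \label{1.bic}
\end{align}
The exchange rates $K_{ij}=K_{ji}\ge0$ are constant, with $K_{ii}=0$. The pairs with $K_{ij}>0$ are the edges of the \emph{interaction graph}. The activities are
$$
  a_i(u)=b_i(u_i)e^{\pa_i\chi(u)},\qquad b_0(s)=q(s),\qquad
  b_i(s)=s\quad\mbox{for }i\ge1 .
$$
We consider three cases.
\begin{itemize}
\item[(E1)] \emph{Vacancies and arbitrary swaps.} We have $q(s)=s$, $\chi=0$, and $K_{0j}>0$ for $j\ge1$. The other rates $K_{ij}\ge0$ are arbitrary.
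\item[(E2)] \emph{Complete multipartite graphs.} We have $q(s)=s$ and $\chi=0$. The species are divided into groups $B_1,\ldots,B_N$, $N\ge2$, and $K_{ij}>0$ if and only if $i$ and $j$ belong to different groups. We set $s_\alpha(u)=\sum_{i\in B_\alpha}u_i$.
\item[(E3)] \emph{Nonlinear transition rates.} We have $K_{ij}>0$ if and only if exactly one of $i$, $j$ is zero. The function $q\in C^1([0,1])$ is nondecreasing, $q(0)=0$, $0<q\le1$ on $(0,1]$, and $\log q\in L^1(0,1)$. The function $\chi=\chi(u_1,\ldots,u_n)$ is convex on $\D$ and of class $C^3$.
\end{itemize}
The conditions on $q$ and $\chi$ in (E3) also hold in the first two cases. With the mobilities $m_{ij}=K_{ij}a_ia_j$, the entropy density and the entropy production are
\begin{equation}\label{1.h}
  h(u)=\sum_{i=0}^n\int_0^{u_i}\log b_i(s)ds+\chi(u),\qquad
  g=\sum_{i<j}\frac{|F_{ij}|^2}{m_{ij}},
\end{equation}
where terms with $m_{ij}=0$ are omitted. The degeneracy is measured by the weight
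$$
  \omega(u)=\sqrt{q(u_0)}\quad\mbox{in (E1), (E3)},\qquad
  \omega(u)=\Big(\sum_{\alpha<\beta}s_\alpha(u)s_\beta(u)\Big)^{1/2}\quad\mbox{in (E2)}.
$$
We call $\Jam=\{z\in\D:\omega(z)=0\}$ the set of \emph{jammed states}. It is the face $\{z_0=0\}$ in (E1) and (E3), and the union of the faces $\{s_\alpha=1\}$ in (E2).

\subsection{State of the art}

For two species that exchange with vacancies only, global weak solutions were found by Burger, Di Francesco, Pietschmann, and Schlake \cite{BDPS10}. Their use of entropy variables was developed into the boundedness-by-entropy method in \cite{Jue15}. Case (E3) is the model of Zamponi and J\"ungel \cite{ZaJu17}, and a version with an electric field was analyzed in \cite{GeJu18}. These works rely on generalized Aubin--Lions lemmas, which give strong convergence where $u_0>0$ and only weak convergence elsewhere. This identifies reaction terms that are affine on the face $\{z_0=0\}$. More general reactions are sometimes mentioned as an extension, but we know of no argument that identifies a rate as simple as $u_1u_2$.

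If all pairs exchange, the system is nondegenerate. We refer to \cite{BaEh18} for weak solutions and to \cite{BBEP20} for strong solutions with nearly equal rates. Hopf and Burger \cite{HoBu22} began a systematic study of vanishing rates, and theirs is the closest work to ours. As far as we know, existence with identified fluxes is available only when some species exchange with all others and the remaining species do not exchange among themselves. Already for four species, this excludes vacancies together with three species of which exactly two can swap. It also excludes the cycle of length four. The first graph is covered by (E1) and the second by (E2).

Recent work on volume-filling systems concerns weak--strong uniqueness \cite{GHJ26} and the coupling with chemotaxis \cite{GJZ26}. For cross-diffusion systems with a common pressure, the missing strong compactness of the individual species restricts the reaction terms in a similar way \cite{Skr26}.

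Our starting point is the biofilm model of Helmer and J\"ungel \cite{HeJu23}, in which the substrate has no gradient bound where the solvent vanishes. They multiply a monotonicity inequality by a weight vanishing on that set, read the result as a dual product between $H^1(\Omega)'$ and $H^1(\Omega)$, and conclude by the Browder--Minty trick. We carry this idea over to \eqref{1.u}--\eqref{1.bic} and add two ways of dealing with the set where the weight is zero.

\subsection{Main result and key ideas}

Our hypotheses are the following.
\begin{itemize}
\item[(A1)] Domain: $\Omega\subset\R^d$ ($d\ge1$) is bounded, connected, and Lipschitz. We fix $T>0$ and write $\Omega_T=\Omega\times(0,T)$.
\item[(A2)] Initial data: $u^0:\Omega\to\D$ is measurable. In case (E1), $\int_\Omega u^0_0dx>0$.
\item[(A3)] Reactions: $f\in C^0(\D;\R^{n+1})$, $\sum_{i=0}^nf_i=0$, and $f_i(z)\ge-Lz_i$ on $\D$ for some $L\ge0$. In cases (E2) and (E3), the restriction of $f$ to each face in $\Jam$ is of class $C^2$.
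\end{itemize}
Assumption (A3) holds for every $C^2$ vector field that leaves $\D$ invariant. This includes volume-conserving mass-action, Lotka--Volterra, and Monod kinetics.

If $u:\Omega_T\to\D$ satisfies $\omega(u)$, $\omega(u)u\in L^2(0,T;H^1(\Omega))$, we define $\na u$ by
\begin{equation}\label{1.grad}
  \omega(u)\na u=\na(\omega(u)u)-u\otimes\na\omega(u)\quad\mbox{on }\{\omega(u)>0\}
\end{equation}
and by $\na u=0$ elsewhere. On $\{\omega(u)>\eps\}$, this is the gradient of the Sobolev function $\omega(u)u/\max\{\omega(u),\eps\}$, which coincides there with $u$. In particular, $\sum_i\na u_i=0$, and $\na u_i=0$ a.e.\ on $\{u_i=0\}$. The fluxes \eqref{1.F} are understood as $F_{ij}=A_{ij}(u)\na u$, where $A_{ij}=K_{ij}(a_ja_i'-a_ia_j')$ is continuous on $\D$.

\begin{theorem}[Global existence]\label{thm.ex}
Let (A1)--(A3) and one of (E1)--(E3) hold. Then there is a function $u:\Omega_T\to\D$ with
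\begin{align*}
  & \omega(u),\ \omega(u)u\in L^2(0,T;H^1(\Omega)),\qquad
  \pa_tu\in L^2(0,T;H^1(\Omega)'), \\
  & F_{ij}\in L^2(\Omega_T),\qquad g\in L^1(\Omega_T),\qquad
  u(0)=u^0\ \mbox{in }H^1(\Omega)',
\end{align*}
such that, for all $\phi\in L^2(0,T;H^1(\Omega))$ and $i=0,\ldots,n$,
\begin{equation}\label{1.weak}
  \int_0^T\langle\pa_tu_i,\phi\rangle dt+\int_{\Omega_T}J_i\cdot\na\phi\,dxdt
  =\int_{\Omega_T}f_i(u)\phi\,dxdt .
\end{equation}
In case (E1), it holds that $u_0>0$ a.e.\ in $\Omega_T$ and
\begin{equation}\label{1.log}
  t\log\frac{u_0}{k(u)}\in L^2(0,T;H^1(\Omega)),\quad\mbox{where }
  k(u)=u_0+\sum_{j=1}^nK_{0j}u_j .
\end{equation}
In case (E2), $s_\alpha(u)\in L^2(0,T;H^1(\Omega))$ for all $\alpha$. In cases (E2) and (E3), the local entropy equality \eqref{4.ee} holds with $\bar f=f(u)$.
\end{theorem}

The convention $\na u=0$ on $\{u\in\Jam\}$ hides no flux. This set is null in case (E1), and all mobilities vanish on it in the other two cases.

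We add the diffusion $\delta\Delta u$ to \eqref{1.u} and prove that the solutions $u^\delta$ converge strongly along a subsequence. The entropy bounds $\omega(u^\delta)$ and $\omega(u^\delta)u^\delta$ in $L^2(0,T;H^1(\Omega))$, while $u^\delta$ is compact in $L^2(0,T;H^1(\Omega)')$. As in \cite{HeJu23}, we can therefore pass to the limit in
$$
  0\le\int_{\Omega_T}\omega(u^\delta)|u^\delta-y|^2dxdt
  =\int_0^T\big\langle u^\delta-y,\omega(u^\delta)(u^\delta-y)\big\rangle dt
$$
for smooth $y$. In contrast to \cite{HeJu23}, we do not need to know beforehand that the weight converges strongly. The limit shows that $u^\delta$ can oscillate only among jammed states.

In case (E1), we exclude these states. The vacancy flux equals $k^2\na(u_0/k)$. The coefficient $k$ has no uniform gradient bound, but it is linear in $u$, so it solves a balance law with a flux in $L^2$. This is enough to estimate $\int_\Omega k\log(k/u_0)dx$, in the spirit of Nash's logarithmic estimate \cite{Nas58}.

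In cases (E2) and (E3), jams may persist. We prove that the weak limit satisfies an entropy \emph{equality}, using a commutator argument of DiPerna--Lions type \cite{DiLi89} in which the weight plays the role of the Sobolev vector field. We subtract it from the limit of the approximate entropy inequalities. The resulting defect $\Theta\ge0$ vanishes initially and satisfies $\pa_t\Theta\le C\Theta\log(M/\Theta)$, so it stays zero. The propagation of such defects is familiar from compressible fluid dynamics \cite{Lio98}.

Section \ref{sec.approx} contains the algebraic estimates and the approximate system, and Section \ref{sec.unif} the uniform bounds. The limit $\delta\to0$ is carried out in Section \ref{sec.limit}. Section \ref{sec.ex} gives two examples on the role of the hypotheses and states what remains open.


\section{Existence for the approximate system}\label{sec.approx}

Constants $c,C>0$ depend only on the data. We omit $dxdt$ in integrals over $\Omega_T$.

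\subsection{The entropy production}

Let $u\in\D$. We call $\xi\in\R^{n+1}$ \emph{admissible} if $\sum_i\xi_i=0$ and $\xi_i=0$ whenever $u_i=0$. Partial derivatives of $\D$-valued functions are admissible a.e. We write $F_{ij}=A_{ij}(u)\xi$ and define $J_i$ and $g$ accordingly. For $u_i>0$, set
$$
  w_i=\frac{b_i'(u_i)\xi_i}{b_i(u_i)}+(\chi''(u)\xi)_i .
$$
Then $F_{ij}=m_{ij}(w_i-w_j)$ if $m_{ij}>0$, and $F_{ij}=0$ otherwise. Consequently,
\begin{equation}\label{2.g}
  g=\sum_{i<j}m_{ij}(w_i-w_j)^2=\sum_iw_iJ_i,\qquad |J_i|\le C\sqrt{b_ig}.
\end{equation}
In these sums and in the next proof, indices with $u_i=0$ are left out.

\begin{lemma}[Coercivity]\label{lem.coer}
Let $\xi$ be admissible. If $\omega(u)>0$, then
\begin{equation}\label{2.coer}
  \omega(u)^2|\xi|^2+|\omega'(u)\xi|^2\le Cg .
\end{equation}
In cases (E2) and (E3), we have for all $u\in\D$
\begin{equation}\label{2.dom}
  m_{ij}\le C\omega(u)^2,\qquad |J_i|\le C\omega(u)\sqrt g,\qquad
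  |b_i'(u_i)\xi_i|\,|J_i|\le Cb_i(u_i)g .
\end{equation}
In case (E2), also $|s_\alpha(\xi)|^2\le Cg$.
\end{lemma}

\begin{proof}
{\em Cases (E1) and (E3).} If $u_0=0$, only \eqref{2.dom} is claimed, and all mobilities and fluxes vanish in case (E3). Let $u_0>0$, and set
$$
  S=\sum_{i\ge1}u_i(w_i-w_0)^2,\qquad I=\sum_{i\ge1}\frac{\xi_i^2}{u_i}.
$$
Keeping only the edges that contain the index $0$, we find that $g\ge cq(u_0)S$. Since $\sum_i\xi_i=0$, $q'\ge0$, and $\chi$ is convex,
$$
  \sum_{i\ge1}\xi_i(w_i-w_0)=\sum_{i\ge0}\xi_iw_i\ge I .
$$
The Cauchy--Schwarz inequality gives $I\le S$, and hence $|\xi|^2\le CI\le CS$. Moreover,
$$
  (1-u_0)w_0^2\le2S+2\sum_{i\ge1}u_iw_i^2\le CS .
$$
If $u_0>1/2$, we have directly $w_0^2\le C\xi_0^2\le CS$. Thus,
$$
  q(u_0)\big(I+|\xi|^2+w_0^2\big)\le Cg .
$$
This is \eqref{2.coer}, because $|\omega'(u)\xi|^2=q(u_0)w_0^2/4$. In case (E3), $m_{0i}\le Cq(u_0)u_i$. Therefore, $|J_i|^2\le Cq(u_0)u_ig$ for $i\ge1$ and $|J_0|^2\le Cq(u_0)g$. Together with the last display, this yields \eqref{2.dom}.

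{\em Case (E2).} Let $r_i=1-s_\alpha(u)$ for $i\in B_\alpha$, and let $I=\sum_ir_i\xi_i^2/u_i$. We expand the squares in \eqref{2.g} and use $\sum_\alpha s_\alpha(\xi)=0$:
$$
  Cg\ge I-\sum_{\alpha\ne\beta}s_\alpha(\xi)s_\beta(\xi)
  =I+\sum_\alpha s_\alpha(\xi)^2 .
$$
Since $\omega^2=\frac12(1-\sum_\alpha s_\alpha(u)^2)\le r_i$ for each $i$, we have $\omega^2|\xi|^2\le I$. If $\omega>0$, then
$$
  |2\omega\,\omega'\xi|^2=\Big|\sum_ir_i\xi_i\Big|^2\le I\sum_ir_iu_i=2\omega^2I .
$$
Finally, $m_{ij}\le C\omega^2$ and $|J_i|^2\le Cu_ir_ig$, which imply \eqref{2.dom}.
\end{proof}

\subsection{Regularized system}

We use the following special case of \cite[Theorem 2]{Jue15}.

\begin{proposition}[Boundedness by entropy]\label{prop.bbe}
Let $D$ be the open unit simplex in $\R^n$. Let $h\in C^2(D)$ be convex and bounded from below, with $h':D\to\R^n$ invertible. Let the matrix $A$ and the vector $f$ be continuous on $\overline D$, and assume that $\xi\cdot h''A\xi\ge c|\xi|^2$ and $f\cdot h'\le C$ in $D$. Then, for every measurable initial datum with values in $D$, the system $\pa_tu-\diver(A(u)\na u)=f(u)$ with no-flux boundary conditions has a weak solution $u:\Omega_T\to\overline D$ with $u\in L^2(0,T;H^1(\Omega))$ and $\pa_tu\in L^2(0,T;H^1(\Omega)')$.
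\end{proposition}

For $0<\delta\le1/2$, we consider
\begin{equation}\label{2.app}
  \pa_tu_i-\diver(J_i+\delta\na u_i)=f_i(u),\qquad
  u(0)=u^{0,\delta}:=(1-\delta)u^0+\delta u^*,
\end{equation}
with no-flux boundary conditions, where $u^*$ is the barycenter of $\D$.

\begin{lemma}[Approximate solutions]\label{lem.app}
Problem \eqref{2.app} has a weak solution $u^\delta:\Omega_T\to\D$ in $L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)')$.
\end{lemma}

\begin{proof}
We eliminate $u_0$ and apply Proposition \ref{prop.bbe} to the entropy \eqref{1.h}. It satisfies $\xi\cdot h''\xi\ge\sum_{i\ge1}\xi_i^2$. At boundary points, its derivative in the direction of $u^*$ is $-\infty$. Hence, for each $\zeta\in\R^n$, the function $h(u)-\zeta\cdot u$ has a unique minimizer, which lies in the interior. This means that $h'$ is invertible. The quadratic form in the proposition equals $g+\delta\xi\cdot h''\xi$, so it is coercive.

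Since $q$ is nondecreasing and $q\le1$,
\begin{equation}\label{2.slog}
  s|\log b_i(s)|\le\int_0^s|\log b_i(\sigma)|d\sigma .
\end{equation}
Thus, $f_i\log b_i\le Lu_i|\log b_i|\le C$, and $f\cdot h'=\sum_{i=0}^nf_i\log a_i\le C$.
\end{proof}

The regularity of $u^\delta$ allows for the usual chain rule. For $\beta$ of class $C^2$ near $\D$ and smooth $\phi$, the function $u=u^\delta$ satisfies
\begin{equation}\label{2.chain}
  \frac{d}{dt}\int_\Omega\beta(u)\phi\,dx
  +\sum_i\int_\Omega(J_i+\delta\na u_i)\cdot\na(\phi\,\pa_i\beta(u))dx
  =\int_\Omega\big(\beta(u)\pa_t\phi+\phi f(u)\cdot\beta'(u)\big)dx .
\end{equation}
For $u^\delta$, the fluxes $F_{ij}^\delta$ and the production $g^\delta$ are computed with the ordinary gradient.


\section{Uniform estimates}\label{sec.unif}

For $0<\eta\le1$, let $h_\eta$ be defined as $h$, with $b_i+\eta$ in place of $b_i$. It is convex, of class $C^2$, and converges to $h$ uniformly as $\eta\to0$. We set
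$$
  g_\eta=\sum_i\na(\pa_ih_\eta(u))\cdot J_i,\qquad
  \Psi_\eta=\sum_i\pa_ih_\eta(u)J_i,\qquad
  \Psi=\sum_{i<j}\log\frac{a_i}{a_j}\,F_{ij},
$$
again omitting terms with $m_{ij}=0$. By \eqref{2.g}, $g_\eta\to g$ a.e. If $g\in L^1(\Omega_T)$, then $\Psi_\eta\to\Psi$ in $L^2(\Omega_T)$ by dominated convergence.

We split the reaction rates as $f_i(z)=p_i(z)-Lz_i$ with $p_i\ge0$. For $z\in\D$ and $\pi\in[0,\infty)^{n+1}$, we define, with $0\log0=0$,
$$
  R(z,\pi)=\sum_i\pi_i\log b_i(z_i)-L\sum_iz_i\log b_i(z_i)+(\pi-Lz)\cdot\chi'(z)
  \in[-\infty,\infty).
$$
This is the limit of the continuous functions $R_\eta(z,\pi)=(\pi-Lz)\cdot h_\eta'(z)$. More precisely, the first sum is a decreasing limit, and the second one is a uniform limit by \eqref{2.slog} and Dini's theorem. For bounded $\pi$, the functions $R_\eta$ are uniformly bounded from above. Hence, we may let $\eta\to0$ in integrals of $R_\eta$ against nonnegative bounded functions.

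\begin{lemma}[Entropy estimates]\label{lem.ent}
There exists $C>0$ independent of $\delta$ such that
\begin{align}
  & \int_{\Omega_T}\big(g^\delta+\delta|\na u^\delta|^2\big)\le C, \label{3.g} \\
  & \|\omega(u^\delta)\|_{L^2(0,T;H^1(\Omega))}
  +\|\omega(u^\delta)u^\delta\|_{L^2(0,T;H^1(\Omega))}
  +\|\pa_tu^\delta\|_{L^2(0,T;H^1(\Omega)')}\le C. \label{3.H1}
\end{align}
In case (E2), $s_\alpha(u^\delta)$ is bounded in $L^2(0,T;H^1(\Omega))$. Furthermore, for all nonnegative $\phi\in C_0^\infty(\Omega\times[0,T))$,
\begin{align}\label{3.ei}
  \int_{\Omega_T}\big(&-h(u^\delta)(\pa_t\phi+\delta\Delta\phi)
  +g^\delta\phi+\Psi^\delta\cdot\na\phi\big) \\
  &\le\int_\Omega h(u^{0,\delta})\phi(0)dx
  +\int_{\Omega_T}R(u^\delta,p(u^\delta))\phi . \nonumber
\end{align}
\end{lemma}

\begin{proof}
We drop the index $\delta$. It follows from \eqref{1.F} that
$$
  J_i=e^{\pa_i\chi}\Big(\sum_jK_{ij}a_j\Big)\na b_i(u_i)+b_i(u_i)\,O(|\na u|).
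$$
Therefore, $g_\eta\ge-C|\na u|^2$ uniformly in $\eta$, and Fatou's lemma applies to $g_\eta$. We choose $\beta=h_\eta$ and $\phi=1$ in \eqref{2.chain}. Since $h_\eta$ is bounded, $R_\eta\le C$, and $\xi\cdot h_\eta''\xi\ge c|\xi|^2$ for admissible $\xi$, the limit $\eta\to0$ gives \eqref{3.g}. For general $\phi\ge0$, the terms containing $\delta$ are bounded from below by $-\delta\int_\Omega h_\eta(u)\Delta\phi\,dx$, and the same limit gives \eqref{3.ei}.

The function $\omega^2$ is of class $C^1$, and $\na(\omega(u)^2)=0$ a.e.\ on $\{\omega(u)=0\}$. By \eqref{2.coer}, we have $|\na(\omega(u)^2+\eta)^{1/2}|\le C\sqrt g$. This bounds $\na\omega(u)$, and then \eqref{2.coer} bounds $\na(\omega(u)u)$. The estimate for $s_\alpha(u)$ is part of Lemma \ref{lem.coer}. The estimate for $\pa_tu$ follows from \eqref{2.g} and \eqref{3.g}.
\end{proof}

The next lemma is specific to case (E1). It does not require any lower bound for $u_0^0$.

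\begin{lemma}[Logarithmic estimate]\label{lem.log}
In case (E1), the function $v^\delta=u_0^\delta/k(u^\delta)$ satisfies $\|t\log v^\delta\|_{L^2(0,T;H^1(\Omega))}\le C$ uniformly in $\delta$.
\end{lemma}

\begin{proof}
We drop the index $\delta$ and write $k=k(u)$. Then $c\le k\le C$ and $0\le v\le1$. The term $u_0$ in the definition of $k$ cancels in $k\na u_0-u_0\na k$, so that
$$
  J_0=k\na u_0-u_0\na k=k^2\na v .
$$
Since $k$ is linear,
$$
  \pa_tk=\diver(G+\delta\na k)+k(f(u)),\qquad G=J_0+\sum_{j\ge1}K_{0j}J_j,
$$
and $G$ is bounded in $L^2(\Omega_T)$ by \eqref{2.g} and \eqref{3.g}.

Let $\psi(v)=\log(2/(v+\eta))\ge0$ for $0<\eta\le1$. The function $\beta=k\psi(u_0/k)$ is convex in $(u_0,k)$, with partial derivatives $\psi'(v)$ and $\psi(v)-v\psi'(v)$. We insert it into \eqref{2.chain} with $\phi=1$ and discard the term containing $\delta$, which has a good sign. For $Y(t)=\int_\Omega k\psi(v)dx$, we obtain
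$$
  Y'+\int_\Omega\psi''(v)\na v\cdot(k^2\na v-vG)dx
  \le\int_\Omega\big(\psi'(v)f_0+(\psi(v)-v\psi'(v))k(f)\big)dx .
$$
Set $\ell=\psi(v)$. As $\psi''=(\psi')^2$ and $v|\psi'(v)|\le1$, the integrand on the left is at least $k^2|\na\ell|^2-|G||\na\ell|$. Assumption (A3) gives $\psi'(v)f_0\le Lk$. Hence,
\begin{equation}\label{3.Y}
  Y'+c\|\na\ell\|_{L^2(\Omega)}^2\le C\big(1+Y+\|G\|_{L^2(\Omega)}^2\big).
\end{equation}

By (A2) and (A3), $\int_\Omega u_0(t)dx\ge e^{-LT}\int_\Omega u_0^{0,\delta}dx\ge c$. Thus, at each time, $v$ is bounded from below on a set whose measure is bounded from below, both uniformly in $t$ and $\delta$. On this set, $\ell\le C$. Poincar\'e's inequality then shows that
$$
  Y^2+\|\ell\|_{H^1(\Omega)}^2\le C\big(1+\|\na\ell\|_{L^2(\Omega)}^2\big).
$$
We use this in \eqref{3.Y} and absorb the term $CY$:
$$
  Y'+cY^2+c\|\ell\|_{H^1(\Omega)}^2\le C\big(1+\|G\|_{L^2(\Omega)}^2\big).
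$$
Multiplying by $t^2$ and using $2tY\le ct^2Y^2+1/c$, we arrive at
$$
  (t^2Y)'+ct^2\|\ell\|_{H^1(\Omega)}^2\le C\big(1+\|G\|_{L^2(\Omega)}^2\big).
$$
It remains to integrate over $(0,T)$ and to let $\eta\to0$.
\end{proof}


\section{The limit $\delta\to0$}\label{sec.limit}

Along a subsequence, $u^\delta\rightharpoonup u$ weakly* in $L^\infty(\Omega_T)$, and $(u^\delta)$ generates a Young measure $\nu=\nu_{x,t}$ on $\D$ \cite{Bal89}. We write $\E[\psi]=\int_\D\psi(z)d\nu(z)$. For continuous $\psi$, this is the weak* limit of $\psi(u^\delta)$, and in particular $\E[z]=u$. By \eqref{3.H1} and the Aubin--Lions lemma \cite[Corollary 4]{Sim87},
\begin{equation}\label{4.strong}
  u^\delta\to u\quad\mbox{strongly in }C^0([0,T];H^1(\Omega)'),
\end{equation}
and $u(0)=u^0$.

\subsection{The Browder--Minty trick}

\begin{lemma}[Localization of the oscillations]\label{lem.minty}
For a.e.\ $(x,t)$, either $u\notin\Jam$ and $\nu$ is the Dirac measure at $u$, or $u$ lies in one of the faces forming $\Jam$ and $\nu$ is supported in that face. In case (E1), only the first alternative occurs.
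\end{lemma}

\begin{proof}
Let $y\in C_0^\infty(\Omega_T;\R^{n+1})$. By \eqref{3.H1}, $\omega(u^\delta)(u^\delta-y)$ converges weakly in $L^2(0,T;H^1(\Omega))$, and its limit is $\E[\omega(z)(z-y)]$. In view of \eqref{4.strong}, we can pass to the limit in
$$
  \int_{\Omega_T}\omega(u^\delta)|u^\delta-y|^2
  =\int_0^T\big\langle u^\delta-y,\omega(u^\delta)(u^\delta-y)\big\rangle dt
$$
and find that
$$
  \int_{\Omega_T}\E\big[\omega(z)|z-y|^2\big]
  =\int_{\Omega_T}(u-y)\cdot\E\big[\omega(z)(z-y)\big].
$$
Both sides are continuous in $y\in L^2(\Omega_T)$, so we may take $y=u$. This gives $\E[\omega(z)|z-u|^2]=0$ a.e. Hence, $\nu$ is concentrated on $\{u\}\cup\Jam$.

If $u$ lies in a face of $\D$, then $\nu$ is supported in that face, since $u$ is its mean. Let $u\notin\Jam$. In cases (E1) and (E3), we have $0<u_0=\E[z_0]=(1-\nu(\Jam))u_0$, and so $\nu(\Jam)=0$. In case (E2), $s_\alpha(u^\delta)$ converges strongly in $L^2(\Omega_T)$ by Lemma \ref{lem.ent} and the Aubin--Lions lemma. Then $\omega(z)=\omega(u)>0$ for $\nu$-a.e.\ $z$, and again $\nu(\Jam)=0$.

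In case (E1), Lemma \ref{lem.log} bounds $\int_{\Omega_T}t^2\,\E[\min\{\log^2(z_0/k(z)),M\}]$ uniformly in $M$. Therefore, $\nu(\{z_0=0\})=0$ a.e.
\end{proof}

It follows that $u^\delta\to u$ in measure on $\{u\notin\Jam\}$. Moreover,
\begin{equation}\label{4.psi}
  \psi(u^\delta)\to\psi(u)\quad\mbox{strongly in }L^r(\Omega_T),\ r<\infty,
\end{equation}
for every continuous $\psi$ that vanishes on $\Jam$, and for every continuous $\psi$ in case (E1). In particular, $\omega(u)$ and $\omega(u)u$ are the weak limits of $\omega(u^\delta)$ and $\omega(u^\delta)u^\delta$ in $L^2(0,T;H^1(\Omega))$. Thus, $\na u$, $F_{ij}$, $g$, and $\Psi$ are defined for the limit by means of \eqref{1.grad}.

\begin{lemma}[Identification of the fluxes]\label{lem.flux}
Along a further subsequence, $F_{ij}^\delta\rightharpoonup F_{ij}$ and $\Psi^\delta\rightharpoonup\Psi$ weakly in $L^2(\Omega_T)$. For bounded $\phi\ge0$,
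$$
  \int_{\Omega_T}g\phi\le\liminf_{\delta\to0}\int_{\Omega_T}g^\delta\phi .
$$
\end{lemma}

\begin{proof}
Let $Y_{ij}^\delta=F_{ij}^\delta/\sqrt{m_{ij}(u^\delta)}$, and $Y_{ij}^\delta=0$ where the denominator vanishes. Then $g^\delta=\sum_{i<j}|Y_{ij}^\delta|^2$, and we may assume that $Y_{ij}^\delta\rightharpoonup Y_{ij}$ weakly in $L^2(\Omega_T)$. The functions $\sqrt{m_{ij}}$ and $\sqrt{m_{ij}}\log(a_i/a_j)$ are continuous on $\D$, and they vanish on $\Jam$ in cases (E2) and (E3). By \eqref{4.psi},
$$
  F_{ij}^\delta\rightharpoonup\sqrt{m_{ij}(u)}\,Y_{ij},\qquad
  \Psi^\delta\rightharpoonup\sum_{i<j}\sqrt{m_{ij}(u)}\log\frac{a_i(u)}{a_j(u)}\,Y_{ij}.
$$
On $\{u\notin\Jam\}$, the right-hand side of
$$
  \omega(u^\delta)F_{ij}^\delta
  =A_{ij}(u^\delta)\big(\na(\omega(u^\delta)u^\delta)-u^\delta\otimes\na\omega(u^\delta)\big)
$$
converges weakly to $\omega(u)A_{ij}(u)\na u$. Hence, $\sqrt{m_{ij}(u)}\,Y_{ij}=F_{ij}$ on this set. The complement is null in case (E1), and both sides vanish on it in the other cases. This identifies the two limits. It also shows that $g\le\sum_{i<j}|Y_{ij}|^2$, so the last claim follows from the weak lower semicontinuity of the norm.
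\end{proof}

Since $\delta\na u^\delta\to0$ in $L^2(\Omega_T)$ by \eqref{3.g}, the limit satisfies \eqref{1.weak} with $f(u)$ replaced by
$$
  \bar f=\E[f]=\bar p-Lu,\qquad\bar p=\E[p]\ge0 .
$$
In case (E1), Lemma \ref{lem.minty} gives $\bar f=f(u)$ and $u_0>0$ a.e., and \eqref{1.log} follows from Lemma \ref{lem.log}. This proves Theorem \ref{thm.ex} in that case. From now on, we assume (E2) or (E3).

\subsection{The entropy equality}

\begin{lemma}[Entropy equality for the limit]\label{lem.ee}
The function $R(u,\bar p)$ is locally integrable, and for all $\phi\in C_0^\infty(\Omega\times[0,T))$,
\begin{equation}\label{4.ee}
  \int_{\Omega_T}\big(-h(u)\pa_t\phi+g\phi+\Psi\cdot\na\phi\big)
  =\int_\Omega h(u^0)\phi(0)dx+\int_{\Omega_T}R(u,\bar f+Lu)\phi .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to consider $\phi\ge0$.

{\em Step 1: Smooth entropies.} We write $\omega$ for $\omega(u)$. By \eqref{2.dom}, $J=\omega Z$ for some $Z\in L^2(\Omega_T)$. Let $\varrho\ge0$ be an even mollifier supported in the unit ball, and let $(\cdot)_\eps$ denote the convolution in $x$ with $\eps^{-d}\varrho(\cdot/\eps)$. On the support of $\phi$ and for small $\eps$, the function $u_\eps$ takes values in $\D$ and solves $\pa_tu_\eps=\diver J_\eps+\bar f_\eps$. We multiply by $\phi h_\eta'(u_\eps)$ and integrate. All terms converge as $\eps\to0$ by the standard properties of mollifiers, except possibly
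\begin{equation}\label{4.crit}
  \int_{\Omega_T}\phi\,h_\eta''(u_\eps)\na u_\eps:J_\eps .
\end{equation}

The following convergences are local in $x$ and global in $t$. Since $\omega\in L^2(0,T;H^1(\Omega))$, the difference quotients
$$
  Q_\eps(x,t,y)=\frac{\omega(x-\eps y,t)-\omega(x,t)}{\eps}
$$
converge to $-y\cdot\na\omega$ in $L^2$, uniformly for $|y|\le1$. As $u$ is bounded, we infer that
$$
  \omega\na u_\eps=\na(\omega u)_\eps-\int_{\R^d}Q_\eps\,u(x-\eps y,t)\otimes\na\varrho(y)dy
  \to\na(\omega u)-u\otimes\na\omega=\omega\na u
$$
in $L^2$. Similarly, because $\varrho$ is even,
$$
  \frac{J_\eps-\omega Z_\eps}{\eps}=\int_{\R^d}Q_\eps\,Z(x-\eps y,t)\varrho(y)dy
  \to-Z\int_{\R^d}(y\cdot\na\omega)\varrho(y)dy=0
$$
in $L^1$. Now we split the integrand in \eqref{4.crit} according to
$$
  \na u_\eps\otimes J_\eps=(\omega\na u_\eps)\otimes Z_\eps
  +(\eps\na u_\eps)\otimes\frac{J_\eps-\omega Z_\eps}{\eps}.
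$$
Since $|\eps\na u_\eps|\le C$, the integral \eqref{4.crit} converges to $\int_{\Omega_T}\phi\,h_\eta''(u)\na u:J=\int_{\Omega_T}g_\eta\phi$. We conclude that
$$
  \int_{\Omega_T}\big(-h_\eta(u)\pa_t\phi+g_\eta\phi+\Psi_\eta\cdot\na\phi\big)
  =\int_\Omega h_\eta(u^0)\phi(0)dx+\int_{\Omega_T}R_\eta(u,\bar p)\phi .
$$

{\em Step 2: The limit $\eta\to0$.} By \eqref{2.coer} and \eqref{2.dom},
$$
  |g_\eta|\le\sum_i\frac{|b_i'(u_i)\na u_i\cdot J_i|}{b_i(u_i)+\eta}+C|\na u||J|\le Cg .
$$
Thus, the left-hand side converges to a finite limit by dominated convergence. The reaction term converges as explained before Lemma \ref{lem.ent}, and its limit must be finite too.
\end{proof}

\subsection{Strong convergence in the jammed region}

We introduce the defects
$$
  \Theta=\E[h]-h(u),\qquad\mathcal R=\E[R(z,p(z))]-R(u,\bar p).
$$
The function $\Theta$ is bounded and nonnegative. Both defects vanish on $\{u\notin\Jam\}$. On $\{u\in\Jam\}$, the measure $\nu$ is supported in the face containing $u$. There, $z_i=0$ for $\nu$-a.e.\ $z$ if $u_i=0$, and $b_i(s)=s$ for all indices with $u_i>0$. The convexity of $\chi$ and the inequality $s\log s-s+1\ge(\sqrt s-1)^2$ give
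\begin{equation}\label{4.hell}
  \Theta\ge\sum_{u_i>0}\E\Big[z_i\log\frac{z_i}{u_i}\Big]
  \ge\sum_i\E\big[(\sqrt{z_i}-\sqrt{u_i})^2\big]\ge\frac14\E\big[|z-u|^2\big].
\end{equation}

\begin{lemma}[Defect of the reaction terms]\label{lem.react}
There exist $C>0$ and $M\ge e\|\Theta\|_{L^\infty(\Omega_T)}$ such that $\mathcal R\le C\Theta\log(M/\Theta)$ a.e., where the right-hand side is zero if $\Theta=0$.
\end{lemma}

\begin{proof}
We fix a point at which $u\in\Jam$ and $R(u,\bar p)$ is finite. If $u_i=0$, the finiteness implies that $\bar p_i=0$. Then $p_i=0$ $\nu$-a.e., and the index $i$ does not contribute to the logarithmic terms. Hence,
$$
  \mathcal R=\sum_{u_i>0}\Big(\E\Big[p_i\log\frac{z_i}{u_i}\Big]
  -L\,\E\Big[z_i\log\frac{z_i}{u_i}\Big]\Big)
  +\E\big[f(z)\cdot(\chi'(z)-\chi'(u))\big].
$$
The terms with the factor $-L$ are nonpositive by Jensen's inequality. Since $\E[z-u]=0$, the last term equals
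$$
  \E\big[(f(z)-f(u))\cdot(\chi'(z)-\chi'(u))\big]
  +f(u)\cdot\E\big[\chi'(z)-\chi'(u)-\chi''(u)(z-u)\big],
$$
which is at most $C\Theta$ by \eqref{4.hell}.

We fix $i$ with $u_i>0$ and write $p=p_i$. We may assume that $\bar p=\E[p]>0$. The inequality $\log s\le s-1$ implies that $p\log(\bar pz_i/(pu_i))\le\bar pz_i/u_i-p$, and the mean of the right-hand side is zero. This is the Gibbs inequality
$$
  \E\Big[p\log\frac{z_i}{u_i}\Big]\le\E\Big[p\log\frac{p}{\bar p}\Big].
$$
Let $V=\bar p-\E[\sqrt p]^2$ be the variance of $\sqrt p$, and let $P=\max_\D p$. Then $V\le\bar p$ and $\E[(\sqrt p-\sqrt{\bar p})^2]\le2V$. We apply
$$
  s\log s-s+1\le C(\sqrt s-1)^2\big(1+\max\{\log s,0\}\big)
$$
with $s=p/\bar p\le P/\bar p$ to find that
\begin{equation}\label{4.V}
  \E\Big[p\log\frac{p}{\bar p}\Big]\le CV\log\frac{eP}{\bar p}\le CV\log\frac{eP}{V}.
\end{equation}

It remains to compare $V$ with $\Theta$. Let the face be spanned by the species in the index set $B$. The function $\widetilde p(\sigma)=p((\sigma_j^2)_{j\in B})$ is nonnegative and of class $C^2$ on the unit sphere of $\R^B$. Along any great circle parametrized by arc length, $\widetilde p\ge0$ and $|\widetilde p\,''|\le C$. Taylor's formula yields Glaeser's inequality $|\widetilde p\,'|^2\le2C\widetilde p$ \cite{Gla63}. Therefore, $\sqrt{\widetilde p}$ is Lipschitz continuous on the sphere, and \eqref{4.hell} shows that
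$$
  V\le\E\Big[\big(\sqrt{p(z)}-\sqrt{p(u)}\big)^2\Big]
  \le C\sum_j\E\big[(\sqrt{z_j}-\sqrt{u_j})^2\big]\le C\Theta .
$$
We insert this into \eqref{4.V} and use that $s\mapsto s\log(M/s)$ is increasing on $(0,M/e]$. The claim follows for sufficiently large $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.ex} in cases (E2) and (E3)]
We let $\delta\to0$ in \eqref{3.ei}. The left-hand side is handled by Lemma \ref{lem.flux}. On the right-hand side, $R\le R_\eta+o(1)$ uniformly as $\eta\to0$, and $R_\eta$ is continuous. Hence,
$$
  \limsup_{\delta\to0}\int_{\Omega_T}R(u^\delta,p(u^\delta))\phi
  \le\int_{\Omega_T}\E[R(z,p(z))]\phi .
$$
We subtract \eqref{4.ee}. The flux terms and the initial terms cancel, and Lemma \ref{lem.react} gives
$$
  -\int_{\Omega_T}\Theta\,\pa_t\phi\le\int_{\Omega_T}\mathcal R\phi
  \le C\int_{\Omega_T}\Theta\log\frac M\Theta\,\phi
$$
for all nonnegative $\phi\in C_0^\infty(\Omega\times[0,T))$. No spatial derivative of $\phi$ is left, so we may let $\phi$ approach the indicator function of $\Omega\times[0,t)$. By Jensen's inequality, the mean $\theta(t)=|\Omega|^{-1}\int_\Omega\Theta(t)dx$ satisfies
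$$
  \theta(t)\le C\int_0^t\theta(s)\log\frac{M}{\theta(s)}ds\quad\mbox{for a.e.\ }t\in(0,T).
$$
Osgood's lemma shows that $\theta=0$. By \eqref{4.hell} and Lemma \ref{lem.minty}, $\nu$ is a Dirac measure a.e.\ in $\Omega_T$. Thus, $u^\delta\to u$ strongly in $L^r(\Omega_T)$ for all $r<\infty$, and $\bar f=f(u)$. The regularity statements follow from Lemmas \ref{lem.ent} and \ref{lem.flux}, and the entropy equality from Lemma \ref{lem.ee}.
\end{proof}


\section{Examples}\label{sec.ex}

The following examples show that two of our hypotheses are needed for compactness. They do not disprove existence.

\begin{remark}[Walls]\rm
Let $q(s)=s$, $\chi=0$, and $f=0$, and suppose that the interaction graph has an edge but is not complete multipartite. Then non-adjacency is not transitive, so there are distinct indices $i,j,l$ with $K_{ij}>0$ and $K_{il}=K_{jl}=0$. Let $\zeta\in C_0^\infty((-1,1);[0,1])$ be equal to one near the origin. On $\Omega=(-1,1)$, set
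$$
  u_l=\zeta(x/\eps),\qquad u_i=(1-u_l)1_{\{x<0\}},\qquad u_j=(1-u_l)1_{\{x>0\}},
$$
and let all other species vanish. This is a smooth stationary solution, since all fluxes are zero. As $\eps\to0$, it converges in $L^1(\Omega)$ to a stationary step between the species $i$ and $j$. But for these two species alone, \eqref{1.u} is the heat equation, so the limit is not a solution.

Consequently, the graphs in (E2) are the only ones with an edge for which solutions can be stable under $L^1$ convergence of arbitrary initial data. For the other graphs in (E1), the example has $u_0\equiv0$, which explains the condition $\int_\Omega u_0^0dx>0$ in (A2).
\end{remark}

\begin{remark}[H\"older continuous reactions]\rm
Consider case (E3) with $n=2$, $u_0^0=0$, $f_0=0$, and
$$
  f_1=-f_2=u_1u_2\operatorname{sign}(u_1-u_2)|u_1-u_2|^{1/2}.
$$
Solving $\pa_tu=f(u)$ for each $x$ gives a completely jammed weak solution. The data $u_1^0=\frac12+\eps\operatorname{sign}\sin(x_1/\eps)$ converge uniformly as $\eps\to0$, but the solutions oscillate with an amplitude of order one at every positive time. Hence, the smoothness of $f$ on the jammed faces cannot be replaced by H\"older continuity. In case (E1), continuity is sufficient because no jam survives.
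\end{remark}

\begin{remark}[Open questions]\rm
Theorem \ref{thm.ex} does not cover connected graphs that are not complete multipartite and have no vertex adjacent to all others. The smallest example is the path with four vertices. We have not considered drift terms or the uniqueness of solutions.
\end{remark}


\begin{thebibliography}{99}

\bibitem{BaEh18} A.~Bakhta and V.~Ehrlacher. Cross-diffusion systems with non-zero flux and moving boundary conditions. {\em ESAIM Math. Model. Numer. Anal.} 52 (2018), 1385--1415.

\bibitem{Bal89} J.~M.~Ball. A version of the fundamental theorem for Young measures. In: {\em PDEs and Continuum Models of Phase Transitions}, Lecture Notes in Phys. 344, pp.~207--215. Springer, 1989.

\bibitem{BBEP20} J.~Berendsen, M.~Burger, V.~Ehrlacher, and J.-F.~Pietschmann. Uniqueness of strong solutions and weak--strong stability in a system of cross-diffusion equations. {\em J. Evol. Equ.} 20 (2020), 459--483.

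\bibitem{BDPS10} M.~Burger, M.~Di Francesco, J.-F.~Pietschmann, and B.~Schlake. Nonlinear cross-diffusion with size exclusion. {\em SIAM J. Math. Anal.} 42 (2010), 2842--2871.

\bibitem{DiLi89} R.~DiPerna and P.-L.~Lions. Ordinary differential equations, transport theory and Sobolev spaces. {\em Invent. Math.} 98 (1989), 511--547.

\bibitem{GHJ26} N.~Geltner, M.~Heitzinger, and A.~J\"ungel. Improved weak--strong uniqueness for general cross-diffusion systems. arXiv:2608.11982, 2026.

\bibitem{GJZ26} N.~Geltner, A.~J\"ungel, and M.~Zhang. Analysis of a multispecies cross-diffusion Keller--Segel system with volume filling. arXiv:2607.12897, 2026.

\bibitem{GeJu18} A.~Gerstenmayer and A.~J\"ungel. Analysis of a degenerate parabolic cross-diffusion system for ion transport. {\em J. Math. Anal. Appl.} 461 (2018), 523--543.

\bibitem{Gla63} G.~Glaeser. Racine carr\'ee d'une fonction diff\'erentiable. {\em Ann. Inst. Fourier} 13 (1963), 203--210.

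\bibitem{HeJu23} C.~Helmer and A.~J\"ungel. Existence analysis for a reaction-diffusion Cahn--Hilliard-type system with degenerate mobility and singular potential modeling biofilm growth. arXiv:2302.07765, 2023.

\bibitem{HoBu22} K.~Hopf and M.~Burger. On multi-species diffusion with size exclusion. {\em Nonlinear Anal.} 224 (2022), 113092.

\bibitem{Jue15} A.~J\"ungel. The boundedness-by-entropy method for cross-diffusion systems. {\em Nonlinearity} 28 (2015), 1963--2001.

\bibitem{Lio98} P.-L.~Lions. {\em Mathematical Topics in Fluid Mechanics. Vol.~2: Compressible Models}. Oxford University Press, 1998.

\bibitem{Nas58} J.~Nash. Continuity of solutions of parabolic and elliptic equations. {\em Amer. J. Math.} 80 (1958), 931--954.

\bibitem{Sim87} J.~Simon. Compact sets in the space $L^p(0,T;B)$. {\em Ann. Mat. Pura Appl.} 146 (1987), 65--96.

\bibitem{Skr26} J.~Skrzeczkowski. Global solutions to cross-diffusion systems with independent advections in one dimension. arXiv:2603.20153, 2026.

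\bibitem{ZaJu17} N.~Zamponi and A.~J\"ungel. Analysis of degenerate cross-diffusion population models with volume filling. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 34 (2017), 1--29.

\end{thebibliography}

\end{document}
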